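# Embedded pseudoholomorphic curves relative to a symplectic divisor: generic below C¹, obstructed at C¹

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K$. We identify $H_2$ with $H^2$ and put $k(A)=\frac12(A^2-K\cdot A)$. Let $\mathcal E$ be the set of classes of exceptional spheres, and let $\mathrm{Gr}$ be Taubes' Gromov invariant.

Let $S=S_1\cup\dots\cup S_s$ be a union of connected embedded symplectic surfaces meeting transversally and $\omega$-orthogonally. Call $S_i$ *irregular* if $k(S_i)<0$. We consider two spaces of smooth $\omega$-tame almost complex structures:

* $\mathcal J_S$ consists of all those for which every $S_i$ is holomorphic.
* $\mathcal J(S)\subset\mathcal J_S$ is the space of McDuff and Opshtein [MO]. Its elements are integrable near $S$ and make given tubular projections onto the $S_i$ holomorphic near $S$.

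The symbol $\mathcal J$ stands for either space.

A nonzero class $A$ is *admissible* if $\mathrm{Gr}(A)\ne0$, $A\cdot E\ge0$ for all $E\in\mathcal E\setminus\{A\}$, and $A\cdot S_i\ge0$ for all $i$. It is *$S$-good* if, in addition, it is primitive when $A^2=0$. Primitivity is understood modulo torsion.

### Known results

McDuff and Opshtein ask when an $S$-good class has an embedded $J$-holomorphic representative. Their main theorem [MO, Theorem 1.2.7] builds on Biran [B] and Li–Zhang [LZ]. It provides a representative in the following cases.

* For **some** $J\in\mathcal J(S)$, if the negative components of $S$ are exceptional spheres, apart from at most one sphere of square $-2$, $-3$ or $-4$.
* For a **residual** set of $J$, if $A$ has genus zero, or if the irregular components are $(-2)$-spheres and $A$ is not a nonnegative combination of them. In these cases any two such $J$ are joined by a path carrying a family of embedded curves.

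They also obtain families in the first case when $M$ is rational or ruled and $k(A)$ is large enough. The genus zero case is the criterion used in recent work such as [LN].

Muñoz and Rojo [MR, Theorem 5.4] later gave a general construction that smooths a symplectic divisor with multiplicities, under a numerical positivity condition. Together with the nodal curves of [MO], it gives a route to existence for *some* $J$, and I do not claim that step as new. It leaves open which $J$ carry embedded curves, and whether those curves come in families.

### New results

The first theorem gives generic existence with no restriction on $M$, on $S$, or on the genus of $A$.

**Theorem A.** *Let $A$ be admissible and let $0<\alpha<1$. There is a set $\mathcal U\subset\mathcal J$, open and dense in the Hölder topology $C^\alpha$, with the following properties.*

1. *For every $J\in\mathcal U$, the class $A$ is represented by an embedded $J$-curve transverse to $S$.*
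2. *Suppose $A$ is $S$-good. The curve can be taken connected if $b^+=1$, or if $A$ has connected $J$-holomorphic representatives for a $C^\infty$-dense set of tame $J$.*
3. *If $k(A)>0$, any two elements of $\mathcal U$ are joined by a path in $\mathcal J_S$ carrying a smooth family of such curves.*

The range $\alpha<1$ is sharp. In particular, the residual statement of [MO] does not extend to general $S$.

**Theorem B.** *In each case below there are a rational surface $(M,\omega)$, an $S$-good class $A$ and an integrable $J_0\in\mathcal J(S)$ such that $A$ has no embedded $J$-holomorphic representative for any $J$ near $J_0$.*

* *(a) $S$ is a torus of square $-1$, $A^2>0$, and $J$ ranges over a $C^1$-neighbourhood of $J_0$ in $\mathcal J_S$.*
* *(b) $S$ is a sphere of any given square $-\kappa\le-4$, and $J$ ranges over a $C^\infty$-neighbourhood of $J_0$ in $\mathcal J(S)$. If $\kappa\ge5$, one can take $A^2>0$.*

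We also obtain new positive cases in the smooth topology.

**Theorem C.** *Let $b^+=1$ and let $A$ be $S$-good. In each case below, $A$ has an embedded $J$-holomorphic representative for a $C^\infty$-open and dense set of $J\in\mathcal J$.*

* *(a) $S$ has at most one irregular component. If there is one, it is a sphere of square $-\kappa$, where either $\kappa\le3$, or $\kappa=4$ and $A^2>0$.*
* *(b) $k(A)>0$, and there is a combination $\Delta=\sum\delta_iS_i$ of irregular components, with $0\le\delta_i<1$, such that $A-K-\Delta$ is nonnegative on $\mathcal E$ and on the irregular components.*

For $\Delta=0$, condition (b) is Biran's condition.

Theorems B and C settle the case where $b^+=1$ and $S$ is a single $(-\kappa)$-sphere. Smoothly generic existence holds for all $M$ and all $S$-good classes **exactly when $\kappa\le3$**. It holds for all such classes of positive square **exactly when $\kappa\le4$**.

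The paper [MO] uses a direct limit topology, which is finer than the $C^\infty$ topology. The neighbourhoods in Theorem B are therefore open in its sense too. Density is claimed only in the stated topologies, and Theorem A(3) makes no claim when $k(A)=0$.

## 2. Preliminaries

A *$J$-cycle* is a finite sum of irreducible $J$-curves with positive integer multiplicities. An *embedded curve* has multiplicity one and may be disconnected. "Transverse to $S$" includes avoiding the nodes of $S$. All paths are smooth. The letter $\chi$ denotes a cut-off function equal to $1$ near $0$ and supported in $[0,1)$. We often use

$$k(X+X')=k(X)+k(X')+X\cdot X'.\tag{1}$$

We use positivity of intersections, the adjunction formula and Gromov compactness [MS], together with the following results of Taubes [T].

**(T1)** If $\mathrm{Gr}(A)\neq0$, then $k(A)\ge0$, and for every tame $J$ there is a $J$-cycle in class $A$ through any $k(A)$ points. This applies to all $A\in\mathcal E$. Suppose all cycles through the given points are embedded, cut out transversally, and have no square-zero torus components. Then their signed count is $\mathrm{Gr}(A)$.

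**(T2)** If $b^+>1$ and $\mathrm{Gr}(A)\ne0$, then $k(A)=0$ and $\mathrm{Gr}(K-A)\ne0$.

When $b^+=1$ we also use the *light cone lemma*. Two classes with nonnegative square and positive area have nonnegative product. If the product is zero, they are proportional and have square zero.

### Interpolating almost complex structures

The *Cayley coordinate* of $J$ relative to $I$ is the $I$-antilinear endomorphism
$$\mu=(J+I)^{-1}(J-I),\qquad\text{so that}\qquad J=I(1+\mu)(1-\mu)^{-1}.$$
An $I$-invariant subspace is $J$-invariant exactly when it is $\mu$-invariant. Multiplying $\mu$ by a function therefore preserves all curves that are holomorphic for both $I$ and $J$.

If $I$ is $\omega$-compatible, $J$ is tame exactly when $\|\mu\|<1$. By orthogonality, $\mathcal J_S$ contains a compatible structure. Hence $\mathcal J_S$ is path connected.

### Generic structures

Consider the moduli spaces of simple $J$-curves, possibly disconnected, with no component in $S$. An irreducible curve $C$ has even index $\operatorname{ind}C\le2k(C)$, with equality exactly when it is embedded.

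Call a curve *degenerate* if it has a critical point, or if its union with $S$ has a tangency or a triple point. Each of these is a condition on 1-jets at marked points. It lowers the expected dimension by at least two.

Call $J$ *generic* if all these moduli spaces and degeneracy conditions are cut out transversally. Call $(J,\mathbf x)$ generic if, moreover, the tuple $\mathbf x$ of points of $M\setminus S$ and its subtuples are regular values of all the associated evaluation maps. For generic $J$, almost every $\mathbf x$ has this property, and nondegenerate curves are dense in every moduli space.

**Lemma 1.** *Every element of $\mathcal J_S$ is a $C^\infty$-limit of generic structures having the same infinite jet along $S$. Any two generic pairs with the same number of points are joined by a generic path, meaning one for which all the parametrized spaces are cut out transversally.*

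*Proof.* Apply the Sard–Smale argument of [MS, Chapter 3] to a Floer space of perturbations vanishing to infinite order on $S$. One point needs checking. On the universal moduli space, evaluation of holomorphic 1-jets at distinct points $z_1,\dots,z_r$ must be a submersion, even if some $u(z_l)$ lie on $S$. We follow the method of Oh–Zhu [OZ].

Let $D_u$ be the linearized operator, fix $2<p<\infty$, and consider
$$(\xi,\Psi)\longmapsto D_u\xi+\tfrac12\Psi\circ du\circ j .$$
Here $\xi\in W^{2,p}$ has vanishing 1-jets at the $z_l$, and the variation $\Psi$ of $J$ is supported away from $S$ and the $u(z_l)$. The target is $\{\eta\in W^{1,p}:\eta(z_l)=0\text{ for all }l\}$.

The image is closed and has finite codimension. A functional annihilating it extends to a distribution $\lambda$, continuous on $W^{1,p}$, with $D_u^*\lambda=0$ away from the $z_l$. Varying $\Psi$ near injective points shows that $\lambda$ vanishes on an open subset of each component. By unique continuation, $\lambda$ is supported at the $z_l$. It is thus a sum of Dirac masses, and so vanishes on the target.

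Hence the operator is onto. Any smooth $\xi_0$ with $(D_u\xi_0)(z_l)=0$ can therefore be corrected to a tangent vector of the universal moduli space, without changing its 1-jets at the $z_l$. ∎

**Cutting off.** Let $J$ be a generic approximation to $J^0\in\mathcal J$ given by Lemma 1. Its Cayley coordinate relative to $J^0$ vanishes to infinite order on $S$. Cutting it off near $S$ gives structures that equal $J^0$ near $S$, hence lie in $\mathcal J$, and converge to $J$ in $C^\infty$. Any finite collection of regular $J$-curves deforms along with this change, and nondegeneracy is preserved.

Since all indices are even, a generic pair, and every pair on a generic path, has the following property.

**(G)** An irreducible curve $C\not\subset S$ contains at most $\frac12\operatorname{ind}C\le k(C)$ points of $\mathbf x$. In particular $k(C)\geq 0$. A curve of index $2|\mathbf x|$ through $\mathbf x$, with no component in $S$, is nondegenerate.

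**Lemma 2.** *Suppose $(J,\mathbf x)$ satisfies (G).*

* *(a) An irreducible curve with $k(C)\ge0$ has $C^2\ge0$ or is an exceptional sphere.*
* *(b) A $J$-cycle $D$ in an admissible class is either a single exceptional sphere or nonnegative on each of its components. Thus an admissible class in $\mathcal E$ has a unique representative, an embedded sphere not contained in $S$. All other admissible classes have nonnegative square.*
* *(c) Let $D$ be a cycle through $\mathbf x$, where $|\mathbf x|=k(D)$. Write $D=Z+B$, where every component of $Z$ lies in $S$ or is an exceptional sphere, and $B=\sum n_jB_j$ with $B_j^2\ge0$ and $k(B_j)\ge0$. Then $k(B)\ge k(D)$. If $Z=0$, $b^+=1$, and either $k(D)>0$ or $[D]$ is $S$-good, then $D$ is an embedded curve.*

*Proof.* (a) We have $k(C)=C^2+1-g_a(C)$, and the arithmetic genus $g_a(C)$ is nonnegative, with equality only for embedded spheres.

(b) Positivity of intersections handles components of nonnegative square. Admissibility handles the others, unless one is an exceptional sphere in class $[D]$. By area, that sphere is then all of $D$.

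(c) No point of $\mathbf x$ lies on $Z$. By (G) and (1),
$$k(D)\le\sum k(B_j)\le k(B).$$
If $Z=0$, equality holds throughout. Then the $B_j$ are embedded and disjoint, and $n_j>1$ forces $B_j^2=k(B_j)=0$. In that case the light cone lemma makes all components proportional. Hence $D^2=k(D)=0$ and $[D]$ is not primitive, contrary to hypothesis. ∎

## 3. Smoothing with a small change of $J$

A *nef configuration* is a triple $(J,Y,D)$ with the following properties:

* $J\in\mathcal J_S$;
* $Y=\bigcup Y_i\supset S$ is a finite union of irreducible $J$-curves whose only singularities are transverse double points;
* $D=\sum m_iY_i\ne0$, with integers $m_i\ge0$, and $D\cdot Y_i\ge0$ for all $i$.

Let $\mathcal C$ be the space of pairs $(J,C)$, where $J\in\mathcal J_S$ and $C$ is an embedded $J$-curve transverse to $S$.

The local equations below are those of Winters' construction of degenerations [W]. For symplectic smoothing by multivalued sections, see [MO, §4.1] and [MR]. What we need in addition is control of $J$ and of the isotopy class.

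**Proposition 3.** *For every nef configuration $(J,Y,D)$ there are pairs $(J_n,C_n)\in\mathcal C$ with $[C_n]=[D]$ and $J_n\to J$ in $C^\alpha$, such that the following hold.*

* *(a) If $J$ is integrable near $S$, then each $J_n$ equals $J$ near $S$.*
* *(b) Every component of $C_n$ has nonnegative square. If $D$ has connected support, and either $D^2>0$ or $[D]$ is primitive, then $C_n$ is connected.*
* *(c) As $(J,Y,D)$ ranges over a path component of the space of nef configurations, all the pairs can be chosen in a single path component of $\mathcal C$.*

*Proof.* **Step 1: marked points.** Mark all nodes of $Y$. On each $Y_i$ with $m_i>0$, mark $D\cdot Y_i$ further points. At each marked point choose a chart $(z,w)$ in which $J(0)=i$ and $Y$ is $\{zw=0\}$ or $\{w=0\}$. Where $J$ is integrable near the point, choose the chart holomorphic.

Let $\mu$ be the Cayley coordinate of $J$ relative to $i$. Replace it by $(1-\chi(|(z,w)|/r))\mu$. This keeps $Y$ holomorphic and changes nothing in holomorphic charts. Since $\mu(0)=0$, the change is $O(r)$ in $C^0$ and $O(1)$ in $C^1$. It is therefore $O(r^{1-\alpha})$ in $C^\alpha$. So we may assume $J=i$ near every marked point.

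**Step 2: the surface.** For $m_i>0$, let $\Sigma_i\to Y_i$ be the normalization and $\nu_i$ its normal line bundle. Choose an immersed tubular neighbourhood that agrees with the charts, in suitable trivializations of $\nu_i$ near the marked points. Write $z$ for the base coordinate and $w$ for the fibre coordinate.

Choose a smooth section $\sigma_i$ of $\nu_i^{\otimes m_i}$, defined away from the preimages of nodes, such that:

* $\sigma_i=z^{-a}$ near a preimage of a node whose other branch has multiplicity $a\geq 0$ in $D$;
* $\sigma_i=z$ near every other marked point;
* $\sigma_i$ has no other zeros.

The only obstruction is the degree. If $Y_i$ has $d_i$ self-intersection points, the prescribed orders add up to
$$D\cdot Y_i-\sum_{j\ne i}m_j\,Y_j\cdot Y_i-2d_im_i=m_i(Y_i^2-2d_i)=\deg\nu_i^{\otimes m_i}.$$
So $\sigma_i$ exists.

For small $\varepsilon>0$, define $C_\varepsilon$ along $Y_i$ by
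$$w^{m_i}=\varepsilon\,\sigma_i(z).$$
Near a node where $\{z=0\}$ and $\{w=0\}$ have multiplicities $a$ and $b$, define it by
$$z^aw^b=\varepsilon .$$
These equations agree on overlaps. They define a closed embedded oriented surface of degree $m_i$ over each $Y_i$. Hence $[C_\varepsilon]=[D]$.

The surface is $J$-holomorphic in fixed neighbourhoods of the marked points. It meets $Y$ in only two ways: $\{w^m=\varepsilon z\}$ meets $\{w=0\}$, and $\{w^b=\varepsilon\}$ meets a branch $\{z=0\}$ of multiplicity zero. Both kinds of intersection are transverse.

**Step 3: the almost complex structure.** Obtain a compact surface $Q_i\subset\Sigma_i$ by removing small discs about the marked points, inside the regions where $J=i$. Put $\rho=\varepsilon^{1/m_i}$. Over $Q_i$, the surface $C_\varepsilon$ is locally a union of graphs
$$w=\rho h(z),\qquad h^{m_i}=\sigma_i.$$
Since $\sigma_i$ has no zeros on $Q_i$, there is $c>0$ such that these graphs have fibre distance at least $3c\rho$ from each other and from the zero section.

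For a plane $\Pi$ close to a $J$-complex line, let $J^\Pi$ be the nearest complex structure to $J$ that preserves $\Pi$, measured in a fixed metric. It depends smoothly on the point and on $\Pi$, and equals $J$ when $\Pi$ is $J$-complex.

Apply this to the tangent plane of a graph at $(z,\rho h(z))$. Let $\mu(z,\rho)$ be the Cayley coordinate of $J^\Pi$ relative to $J$. It is smooth up to $\rho=0$, where it vanishes because $Y_i$ is $J$-holomorphic. So $\mu$ and its first derivatives in $z$ are $O(\rho)$. Also, $\mu$ vanishes near $\partial Q_i$.

Extend $\mu$ off each graph by $J$-linear parallel transport along rays in the fibres, and multiply by
$$\chi\big(|w-\rho h(z)|/(c\rho)\big).$$
The supports are disjoint from each other and from $Y$. The resulting structure $J_\varepsilon$ makes $C_\varepsilon$ holomorphic and equals $J$ near $Y$. Over $Q_i$ it satisfies
$$\|J_\varepsilon-J\|_{C^0}=O(\rho),\qquad\|J_\varepsilon-J\|_{C^1}=O(1).$$
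Hence $J_\varepsilon\to J$ in $C^\alpha$, and $J_\varepsilon$ is tame for small $\varepsilon$. Choosing first $r$ and then $\varepsilon$ small proves the main assertion and (a).

**Step 4: components.** A component $C'$ of $C_\varepsilon$ lies near a connected component $D'$ of $D$. It covers each $Q_i$ with some degree $m_i'$. For $a,b>0$, every component of $\{z^aw^b=\varepsilon\}$ covers the two branches with degrees in the ratio $a:b$. So $m_i'/m_i$ is a constant $\lambda$ on $D'$. It follows that
$$C'^2=\lambda^2D'^2=\lambda^2\,D\cdot D'\ge0.$$

Now suppose $D$ is connected. If $D^2>0$, the connected model $w^m=\varepsilon z$ occurs somewhere. The component containing it has $\lambda=1$, so it is all of $C_\varepsilon$. In general the denominator of $\lambda$ divides every $m_i$, so $\lambda=1$ also when $[D]$ is primitive. This proves (b).

**Step 5: paths.** In the given path component fix $(J^0,Y^0,D^0)$, with marked charts in which $J^0=i$. This is possible because Step 1 is a deformation through configurations. Fix the choices of Steps 2 and 3 as well. For small $\varepsilon$, the pairs $(J^0_\varepsilon,C_\varepsilon)$ lie in one path component $\mathcal C_0$ of $\mathcal C$.

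Let $(J^t,Y^t,D^t)$, $0\le t\le 1$, be a path. Continue the marked points and their charts along it, keeping $J^t(0)=i$. At a given point, the germs of such charts with a given ordering of the branches form a connected set. Indeed, rescaling deforms a change of chart to its linear part, which lies in a connected complex linear group. We can therefore arrange that the charts at $t=1$ are holomorphic wherever $J^1$ is integrable.

Isotopy extension gives diffeomorphisms $\phi_t$, with $\phi_0=\mathrm{id}$, carrying $Y^0$ and its chart germs to $Y^t$ and its chart germs. Transport the tubular neighbourhoods and the $\sigma_i$ by $\phi_t$. Step 2 then produces $\phi_t(C_\varepsilon)$.

Steps 1 and 3 apply smoothly in $t$, with uniform estimates, and Step 1 changes nothing at $t=0$. Hence the pairs obtained at $t=1$ lie in $\mathcal C_0$. ∎

## 4. Persistence under Hölder-small perturbations

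An embedded curve $C$ with normal bundle $\nu$ is *regular* if its normal Cauchy–Riemann operator $D_C$ is onto. On a component $C'$, this operator has index $2k(C')$.

**Lemma 4.** *Let $(J,C)\in\mathcal C$.*

* *(a) If every component of $C$ has $k\ge0$, a $C^\infty$-small deformation of $J$, compactly supported in $M\setminus S$ and keeping $C$ holomorphic, makes $C$ regular.*
* *(b) If $C$ is regular, every $J'\in\mathcal J_S$ sufficiently $C^\alpha$-close to $J$ has a curve $C'$ such that $(J',C')$ lies in the path component of $(J,C)$.*

*Proof.* (a) Work on one component, and choose a disc in it that misses $S$. Changing the normal derivative of $J$ along this disc adds to $D_C$ an arbitrary real-linear zeroth-order term $a$ supported there.

If the cokernel is nonzero, so is the kernel. Choose nonzero $\xi\in\ker D_C$ and $\eta\in\ker D_C^*$. By unique continuation, we can choose $a$ with $\langle a\xi,\eta\rangle_{L^2}\ne0$. Then $D_C+ta$ has smaller cokernel for small $t\ne0$. Repeat.

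(b) Choose a tubular neighbourhood of $C$ in which $S$ is a union of fibres. The graph of a $C^1$-small section $\xi$ of $\nu$ is $J'$-holomorphic exactly when it solves the nonlinear Cauchy–Riemann equation $F_{J'}(\xi)=0$. Pointwise, $F_{J'}(\xi)$ is a smooth function of $\xi$, of $\nabla\xi$, and of the value of $J'$ on the graph. For $\xi$ small in $C^{1,\alpha}$, we therefore have
$$\|F_{J'}(\xi)-D_C\xi\|_{C^\alpha}\le c\big(\|\xi\|_{C^{1,\alpha}}^2+\|J'-J\|_{C^\alpha}\big).$$

Let $R=D_C^*(D_CD_C^*)^{-1}$. Choose $r$ small, and then $\|J'-J\|_{C^\alpha}$ small. The map $\eta\mapsto\eta-F_{J'}(R\eta)$ then preserves the closed $r$-ball of $C^\alpha$. For $0<\beta<\alpha$, this ball is compact and convex in $C^\beta$, and the map is $C^\beta$-continuous. Schauder's fixed point theorem gives a solution $\xi=R\eta$. It is $C^1$-small, and smooth by elliptic regularity. Let $C'$ be its graph.

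Let $\psi_t$ be fibrewise translation by $t\xi$, cut off away from $C$. These diffeomorphisms preserve $S$ and are $C^1$-close to the identity. The structures $J$ and $\psi_1^*J'$ are $C^0$-close, and both preserve $S\cup C$. Join them by a segment $I_t$ in the Cayley coordinate. Then $((\psi_t)_*I_t,\psi_t(C))$ is the required path. ∎

## 5. Proof of Theorem A

### Parts (1) and (2)

Let $J^0\in\mathcal J$. Approximate it by a generic $J$ as in Lemma 1, and take a $J$-cycle $D$ in class $A$. Under the last hypothesis of (2), Gromov compactness lets us take $D$ connected.

Move the components of $D$ not contained in $S$ within their moduli space until their union is nondegenerate. This preserves connectedness, because distinct curves meet exactly when their intersection number is positive. After cutting off, we may assume $J\in\mathcal J$.

By Lemma 2(b), either $D$ is an exceptional sphere transverse to $S$, or $(J,S\cup\operatorname{supp}D,D)$ is a nef configuration. In the second case apply Proposition 3. In both cases we obtain $(J',C)\in\mathcal C$ with $[C]=A$, where $J'\in\mathcal J$ is arbitrarily $C^\alpha$-close to $J^0$.

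We claim that every component $C'$ of $C$ has $k(C')\ge0$. This is clear if $C$ is connected. Otherwise all components have nonnegative square, and there are two cases.

* If $b^+=1$, the light cone lemma gives $A^2=0$ and $[C']=\lambda A$ in real homology, with $0<\lambda<1$. So $k(C')=\lambda k(A)\ge0$. Moreover $A$ is not primitive. With Proposition 3(b), this also proves the connectedness assertions in (2).
* If $b^+>1$, then $K-A$ is represented by a possibly empty $J'$-cycle, by (T2). Hence $-2k(C')=C'\cdot(K-A)\ge0$. The numbers $k(C')$ add up to $k(A)=0$, so they all vanish.

By Lemma 4, arbitrarily $C^\alpha$-close to $J^0$ there is a nonempty $C^\alpha$-open subset of $\mathcal J$ whose elements all carry the required curves. The union of these subsets satisfies (1) and (2).

### A nonvanishing lemma

Now let $k(A)>0$. Then $b^+=1$ by (T2). Call a class $B$ *positive* if
$$B^2\ge0,\qquad\omega(B)>0,\qquad k(B)>0,\qquad B\cdot E\ge0\ \text{ for all }E\in\mathcal E.$$
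The class $A$ is positive by Lemma 2(b).

**Lemma 5.** *Let $b^+=1$. If $\mathrm{Gr}$ is nonzero on one positive class, it is nonzero on all positive classes.*

*Proof.* Let $SW$ be the Seiberg–Witten invariant in Taubes' chamber. We use three known results.

* If $SW(e)\neq0$, then $e$ is represented by a $J$-cycle for every compatible $J$ [T].
* If $e$ is nonnegative on $\mathcal E$, then $SW(e)=\pm\mathrm{Gr}(e)$ [T, LL2].
* If $k(e)\ge0$, then $SW(e)\pm SW(K-e)=\pm w(e)$ [LL1]. Here $w(e)$ is the Pfaffian of the form $(y,y')\mapsto\frac12(y\cup y')\cdot(2e-K)$ on $H^1(M;\mathbb Z)$, and $w=1$ if $b_1=0$.

Let $B$ be positive. For $J$ generic among all compatible structures, every irreducible curve is exceptional or has nonnegative square. So $B$ is nonnegative on every $J$-cycle. Since $B\cdot(K-B)=-2k(B)<0$, we get $SW(K-B)=0$. Thus $\mathrm{Gr}(B)=\pm w(B)$, which settles the case $b_1=0$.

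Suppose $b_1>0$. All fourfold products in $H^1$ vanish, since a nonzero one would give $b^+\ge3$. So the products $y\cup y'$ span an isotropic subspace, which has dimension at most one. It is nonzero because $w\not\equiv0$. If $\gamma$ spans it, then
$$w(B)=c\,\big((2B-K)\cdot\gamma\big)^{b_1/2},\qquad c\ne0 .$$

If $M$ is a blow-up of an irrational ruled surface, take $\gamma$ to be the fibre class. Then $(2B-K)\cdot\gamma=2B\cdot\gamma+2>0$.

Otherwise the canonical class $K_0$ of the minimal model has $K_0^2\ge0$, by Liu's theorem [Liu]. Write $B=B_0-\sum m_iE_i$ and $K=K_0+\sum E_i$. Then
$$(2B_0-K_0)^2=8k(B)+4\sum(m_i^2+m_i)+K_0^2>0.$$
So $2B_0-K_0$ is not orthogonal to the null vector $\gamma$. Since $\gamma$ vanishes on spheres, $(2B-K)\cdot\gamma\ne0$. ∎

### Part (3)

We first find one decomposition of $A$ that works for all generic $J$. The maximality argument is adapted from [MO, §3.2].

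Let $\mathcal N$ be the monoid generated by the classes $[S_i]$ and the admissible classes in $\mathcal E$. Its elements are represented by $J$-cycles for any $J\in\mathcal J_S$, so only finitely many have area less than $\omega(A)$.

Among the positive classes $B$ with $A-B\in\mathcal N$, choose one with $k(B)$ maximal, and then with $\omega(B)$ minimal. Fix an expression
$$A=B+\sum\ell_i[S_i]+\sum m_jE_j\tag{2}$$
with nonnegative coefficients and distinct admissible $E_j\in\mathcal E$. By Lemma 5, $\mathrm{Gr}(B)\ne0$.

Let $(J,\mathbf x)$ satisfy (G), with $|\mathbf x|=k(B)$. Write a cycle in class $B$ through $\mathbf x$ as $Z'+B'$, where $Z'$ collects the components in $S$ and the exceptional spheres. Then $[Z']\in\mathcal N$, and $k(B')\ge k(B)>0$ by Lemma 2(c). The class of $B'$ is positive, since $B'$ is nonzero and nonnegative on all $J$-cycles. The choice of $B$ now forces $Z'=0$.

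By Lemma 2(c), every cycle in class $B$ through $\mathbf x$ is therefore an embedded curve with no component in $S$. It has no square-zero torus component, since the light cone lemma would then give $k(B)=0$.

Each $E_j$ is represented by a unique embedded sphere, by Lemma 2(b). This sphere is automatically regular, so it varies smoothly with $J$. By (G), the union of these spheres with a $B$-curve through $\mathbf x$ is nondegenerate. Hence every such $B$-curve determines, via (2), a nef configuration in class $A$.

For a generic pair $(J,\mathbf x)$ and a path component $\mathcal X$ of the space of nef configurations, let $n_{\mathcal X}(J,\mathbf x)$ be the signed count of $B$-curves through $\mathbf x$ whose configuration lies in $\mathcal X$. By (T1),
$$\sum_{\mathcal X}n_{\mathcal X}(J,\mathbf x)=\mathrm{Gr}(B)\ne0.$$

Along a generic path, the $B$-curves through $\mathbf x_t$ form an oriented one-dimensional cobordism. It is compact: every limit cycle is embedded with multiplicity one, so the convergence is smooth. Each component of the cobordism maps into a single $\mathcal X$. Thus $n_{\mathcal X}$ is independent of the generic pair.

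Fix $\mathcal X$ with $n_{\mathcal X}\ne0$. Then *every* generic $J$ has a configuration in $\mathcal X$. Use this configuration in the proof of part (1). Cutting off keeps it in $\mathcal X$. By Proposition 3(c) and Lemma 4, all the resulting pairs lie in one path component of $\mathcal C$. The resulting open dense set $\mathcal U$ satisfies (1), (2) and (3). ∎

## 6. Proof of Theorem B

The obstruction is the classical period point of an anticanonical pair; see Looijenga [Lo] and Friedman [F]. We show that it survives nonintegrable perturbations.

### The examples

Take a plane cubic, smooth in case (a) and irreducible with one node in case (b). Blow up $n$ distinct smooth points $p_1,\dots,p_n$ of it, where $n=10$ in (a) and $n=\kappa+5$ in (b). In case (b), also blow up the node, and call that exceptional curve $E$.

Let $(M,J_0)$ be the resulting surface and $S$ the proper transform of the cubic. Then $S$ has the required genus and square. Put $Y=S$ in (a) and $Y=S\cup E$ in (b). The divisor $Y$ is anticanonical, so there is a meromorphic 2-form $\Omega$ with simple poles exactly along $Y$.

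We next arrange that $J_0\in\mathcal J(S)$. By Grauert's linearization theorem [G], a smooth rational or elliptic curve of negative square has a neighbourhood biholomorphic to a neighbourhood of the zero section of its normal bundle. This supplies a holomorphic tubular projection.

We may also make its fibres $\omega$-orthogonal to $S$. Start with a Kähler form $\omega_0$. Its average under the circle action near $S$ is $\omega_0+d\theta$, where $|\theta|=O(\operatorname{dist}(\cdot,S))$. Take $\omega=\omega_0+d(\beta\theta)$, where $\beta$ is a logarithmic cut-off equal to $1$ near $S$, with $|d\beta|\operatorname{dist}(\cdot,S)$ small. This form tames $J_0$.

Let $H$ be the line class and $E_i$ the exceptional curve over $p_i$. Put $F_r=3H-E_1-\dots-E_r$, and take
$$A=F_9\quad\text{if }n=9,\qquad\qquad A=H+3F_{10}\quad\text{if }n\ge10.$$
Then $A$ is primitive and orthogonal to every component of $Y$. Its square is $0$ or $10$, respectively.

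The class $F_r$ is $-K$ plus a sum of exceptional classes orthogonal to $F_r$. Distinct exceptional classes have nonnegative product, so $F_r$ is nonnegative on $\mathcal E$. So is $H$. Finally, on a blow-up of $\mathbb{CP}^2$, the conditions $A^2\ge0$, $\omega(A)>0$ and $k(A)\ge0$ imply $\mathrm{Gr}(A)\ne0$ [MO, Lemma 2.1.5]. Hence $A$ is $S$-good.

Suppose $Y$ is $J$-holomorphic and $C$ is an embedded $J$-curve in class $A$. A component $T$ of $Y$ cannot be a component of $C$, since that would give $A\cdot T=T^2<0$. As $A\cdot T=0$, it follows that $C\subset M\setminus Y$.

### The period obstruction

The kernel of $H_2(M\setminus Y)\to H_2(M)$ is generated by tubes over loops in the smooth part of $Y$. Their $\Omega$-periods form a discrete subgroup $\Lambda\subset\mathbb C$, namely $2\pi i$ times the period group of $\operatorname{Res}\Omega$. So the periods of cycles in $M\setminus Y$ that represent $A$ form a coset of $\Lambda$.

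To compute it, write $A=dH-\sum a_iE_i$ and represent it using a general line and the curves $E_i$. This cycle meets $S$ in a divisor of degree zero, which bounds a 1-chain $\gamma$ in the smooth part of $Y$. Remove small discs at the intersection points and insert the tube over $\gamma$. Since $\Omega$ vanishes on holomorphic curves, the period is $\pm2\pi i\int_\gamma\operatorname{Res}\Omega$.

This is a nonconstant function of $p_1$. Choose $p_1$ so that its value is not in $\Lambda$. Then there is $c_0>0$ such that
$$\Big|\int_\Gamma\Omega\Big|\ge c_0\quad\text{for every cycle }\Gamma\subset M\setminus Y\text{ in class }A.\tag{3}$$

Now suppose $J$ is $C^0$-close to $J_0$, so that $\omega(v,Jv)\ge c_1|v|^2$ for a fixed $c_1>0$. Suppose also that
$$|J-J_0|\,|\Omega|\le\delta\quad\text{on }M\setminus Y.\tag{4}$$
Since $\Omega(v,J_0v)=0$, we have $|\Omega(v,Jv)|\le\delta|v|^2$. Any $J$-curve $C\subset M\setminus Y$ in class $A$ then satisfies
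$$\Big|\int_C\Omega\Big|\le\frac{\delta}{c_1}\,\omega(A).$$
For small $\delta$ this contradicts (3).

It remains to obtain (4) after pulling back by a diffeomorphism close to the identity. Below, $J$ runs through an arbitrary sequence tending to $J_0$.

### Case (a)

Here $J\in\mathcal J_S$ and $J\to J_0$ in $C^1$. Vary the cubic and the points $p_i$, and trivialize the resulting family of pairs $(M,S)$. This gives a smooth family of complex structures $I_\tau$ with $I_{\tau_0}=J_0$, such that $(S,I_\tau)$ has modulus $\tau$.

For $\tau$ near $\tau_0$, the corresponding forms satisfy (3) and $|\Omega_\tau|\le c/\operatorname{dist}(\cdot,S)$, with uniform constants. So it suffices to obtain (4) for $(I_\tau,\Omega_\tau)$.

By uniformization and the Schauder estimates for the Beltrami equation, there are $\tau\to\tau_0$ and biholomorphisms $f:(S,I_\tau)\to(S,J)$ with $f\to\mathrm{id}$ in $C^1$. Let $P_x:T_xM\to T_{f(x)}M$ be parallel transport along the short geodesic, and put
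$$L_x=\tfrac12(P_x-JP_xI_\tau).$$
Then $L_xI_\tau=JL_x$, and $L\to\mathrm{id}$ in $C^1$.

Choose an $I_\tau$-complex complement $\nu$ to $TS$, depending smoothly on $\tau$. Define
$$\phi(\exp_xv)=\exp_{f(x)}(L_xv)\qquad(v\in\nu_x\text{ small}),$$
and interpolate to the identity using a fixed cut-off. Then $\phi(S)=S$, and $\phi^*J=I_\tau$ at all points of $S$.

The formula shows that $\phi-\mathrm{id}$, its first derivatives, and the $v$-derivatives of those first derivatives all tend uniformly to zero. Hence $\phi^*J-I_\tau$ and its $v$-derivatives tend uniformly to zero. Integrating along the fibres gives
$$|\phi^*J-I_\tau|=o(1)\operatorname{dist}(\cdot,S).$$
This is (4) with $\delta\to0$.

### Case (b)

Here $J\in\mathcal J(S)$ and $J\to J_0$ in $C^\infty$. The sphere $E$ is regular, so it persists as a $J$-sphere $E_J\to E$. It meets $S$ transversally in two points.

Choose biholomorphisms $(S,J_0)\to(S,J)$ and $(E,J_0)\to(E_J,J)$ that agree at the two nodes and converge smoothly to the inclusions. Extend them to diffeomorphisms converging smoothly to the identity, and pull back. We may now assume that $Y$ is $J$-holomorphic, and that $J=J_0$ on $TS$ and $TE$. In particular $J=J_0$ at the nodes. The structure $J$ is still integrable near $S$.

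Near each node choose $J_0$-holomorphic coordinates with $S=\{w=0\}$ and $E=\{z=0\}$. Fix a Hermitian metric that is Euclidean in these coordinates. Put
$$L=\tfrac12(1-JJ_0)=1-\tfrac12(J-J_0)J_0.$$
For a component $T$ of $Y$ and a fixed small $r$, define
$$\phi_T(\exp_xv)=\exp_x\big(v+\chi(|v|/r)(L_x-1)v\big),\qquad x\in T,\ v\perp T_xT .$$
Then $\phi_T\to\mathrm{id}$ in $C^\infty$, and $\phi_T^*J=J_0$ at all points of $T$. Since $L=1$ at the nodes, $\phi_T$ fixes $Y$ pointwise.

First pull back by $\phi_E$, so that $J=J_0$ at all points of $E$. Then form $\phi_S$ from this new $J$. We claim that $d\phi_S$ is complex linear along $E$, so that pulling back by $\phi_S$ preserves the normalization along $E$.

Only the part of $E$ near a node is in question. At $(0,w)$ the differential is
$$(u,v)\longmapsto(u,v)-\tfrac12\chi(|w|/r)\,(\partial_uJ)(0)\,J_0w .$$
Since $J$ is constant along $E$, its Nijenhuis tensor at the node is
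$$N(u,v)=(\partial_{J_0u}J)v-J_0(\partial_uJ)v\qquad(u\in T_0S,\ v\in T_0E).$$
This vanishes by integrability, which proves the claim.

After both pullbacks, $J-J_0$ vanishes on $Y$ and tends to zero in $C^2$. Thus $|J-J_0|=o(1)|z||w|$ near the nodes, and $|J-J_0|=o(1)\operatorname{dist}(\cdot,Y)$ elsewhere. This is (4) with $\delta\to0$. ∎

## 7. Proof of Theorem C

It suffices to find an embedded representative for every generic $J$. By the light cone lemma, such a curve is connected. If it is a component of $S$, it works for all $J$. Otherwise it is regular, so it persists on a $C^\infty$-neighbourhood of $J$. Lemma 1 and cutting off then give an open dense subset of $\mathcal J$.

By Lemma 2(b), we may assume $A\notin\mathcal E$. Let $(J,\mathbf x)$ be generic with $|\mathbf x|=k(A)$, and let $D$ be a cycle in class $A$ through $\mathbf x$. Write $D=Z+B$, where $Z$ collects the irregular components of $S$ and the exceptional spheres.

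By Lemma 2(c), it suffices to prove $Z=0$. Suppose $Z\ne0$. The same lemma gives
$$0\ \ge\ 2k(A)-2k(B)=Z\cdot(A+B-K).\tag{5}$$

**Case (a).** Consider all splittings obtained by moving part of $Z$ into $B$, subject to $Z\ne0$ and to $B$ being nonnegative on all $J$-curves. Choose one that maximizes $k(B)$. Then (5) still holds. Moving all of $Z$ into $B$ would not increase $k(B)$ either, since $k(B)\ge k(A)$.

Write $Z=\ell S_0+\sum m_jE_j$, where $S_0$ is the irregular sphere, the $E_j$ are distinct exceptional spheres, and $m_j\ge1$. Set $\ell=0$ if there is no irregular sphere.

If $B\cdot E_j>0$, moving one copy of $E_j$ into $B$ increases $k(B)$, by (1). If $E_i\cdot E_j>0$, moving $E_i+E_j$ does so. Both moves keep $B$ nonnegative on all curves. Hence $B\cdot E_j=0$, and the $E_j$ are disjoint. Since $A\cdot E_j\ge0$ and $Z\ne0$, it follows that $\ell\ge1$.

Put $a_j=S_0\cdot E_j$ and $b=B\cdot S_0\geq 0$. Then $A\cdot E_j=\ell a_j-m_j\ge0$, so
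$$m_j(\ell a_j-m_j+1)\ge\ell a_j.$$
Now (5) gives
$$0\ge\ell(A\cdot S_0+b+2-\kappa)+\sum m_j(\ell a_j-m_j+1)\ge\ell\Big(b+2-\kappa+\sum a_j\Big).$$
On the other hand,
$$0\le A\cdot S_0=b-\kappa\ell+\sum m_ja_j\le\ell\Big(b-\kappa+\sum a_j^2\Big).\tag{6}$$
Combining these inequalities,
$$\kappa\le b+\sum a_j^2\le\Big(b+\sum a_j\Big)^2\le(\kappa-2)^2 .$$
An irregular sphere has $\kappa\ge2$, and this inequality fails for $\kappa=2,3$.

For $\kappa=4$ it forces $b=0$ and a single $E_1$ with $a_1=2$. Equality then holds in (6), so $A\cdot S_0=0$ and $m_1=2\ell$. Thus $A\cdot E_1=0$. The class $S_0+2E_1$ has square zero and positive area, and is orthogonal to $A$. This contradicts $A^2>0$.

**Case (b).** Let $\Delta'$ be the part of $\Delta$ supported on components of $Z$. Then $Z\cdot(\Delta-\Delta')\ge0$ and $Z\cdot(A-K-\Delta)\ge0$. So (5) gives
$$0\ge Z\cdot B+Z\cdot\Delta'=(Z-\Delta')\cdot B+A\cdot\Delta'.$$
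Here $A\cdot\Delta'\ge0$, and $Z-\Delta'$ has positive coefficients on all components of $Z$. Hence $Z\cdot B=0$, and so $Z^2=A\cdot Z\ge0$.

Also $B\ne0$, because $k(B)\ge k(A)>0$. The light cone lemma now gives $A^2=0$ and $[B]=\lambda A$ with $0<\lambda<1$. Then $k(B)=\lambda k(A)<k(A)$, contradicting (5). ∎
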